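\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{lemma}[theo]{\bf Lemma}
\newtheorem{coro}[theo]{\bf Corollary}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\ka}{\kappa}
\newcommand{\rE}{{\rm E}}
\newcommand{\Prob}{{\rm P}}
\newcommand{\ind}[1]{{\bf 1}\{#1\}}
\newcommand{\Cl}{\mathrm{Clique}}
\newcommand{\Tab}{\mathrm{Tabloid}}

\begin{document}

\title[Short proofs of exact expectations]
{Short proofs of exact expectations for random graphs and assignments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eriksson, Eriksson and Sj\"ostrand computed, for arbitrary edge rates, the
mean time until a random graph has $k$ components and the mean length of its
minimal spanning $k$-forest. We derive both formulas from one double count
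of vertex colourings.

We also give a new proof, without induction, of their formula for the mean
waiting time for a $k$-assignment in a random bipartite graph.
\end{abstract}
\maketitle

\section{Introduction}\noindent
Frieze \cite{F} proved that the minimal spanning tree of $K_n$ with
independent Exp(1) edge lengths has expected length tending to $\zeta(3)$.
Eriksson, Eriksson and Sj\"ostrand \cite{EES} found the exact value for every
$n$, allowing any number of components and a separate rate for each edge.
The purpose of this note is to show that their main theorem has a proof of a
few lines.

Give each edge $e$ in the edge set $\cE_n$ of $K_n$ a rate $a_e\ge0$ and an
independent exponential arrival time $t_e$ with that rate ($t_e=\infty$ if
$a_e=0$). Let $G(t)$ be the set of edges with $t_e\le t$, viewed as a graph on
all $n$ vertices, and let $\ka(t)$ be its number of components. For
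$1\le k\le n$ put
\begin{align*}
T_n(k)&=\text{the first time $t\ge0$ with $\ka(t)\le k$},\\
L_n(k)&=\text{the least sum of edge times of a spanning forest with $k$ components}.
\end{align*}
We assume that the graph of positive-rate edges has at most $k$ components.
This says precisely that the denominators below are nonzero; when it fails,
both statistics are infinite.

Write $[A]=\sum_{e\in A}a_e$. A partition of the vertices into $j$ blocks is
recorded by the set $B$ of all edges lying within blocks, and $\Cl_j$ denotes
the family of these sets. The signed Stirling numbers of the first kind are
defined by
$$x(x-1)\cdots(x-j+1)=\sum_{i=1}^j s(j,i)\,x^i .$$

\begin{theo}[\cite{EES}]\label{th:forest}
With $\tau(j,k)=\sum_{i=k+1}^j s(j,i)$ and
$\lambda(j,k)=\sum_{i=k+1}^j (i-k)s(j,i)$,
$$
\rE(T_n(k))=\sum_{j=k+1}^n\sum_{B\in\Cl_j}\frac{\tau(j,k)}{[\cE_n-B]},
\qquad
\rE(L_n(k))=\sum_{j=k+1}^n\sum_{B\in\Cl_j}\frac{\lambda(j,k)}{[\cE_n-B]}.
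$$
\end{theo}

\noindent
The proof in \cite{EES} expands the time spent at each edge set as an
alternating sum over its subsets. It then simplifies the resulting double sum,
using in all four cancellation arguments and two inductions. The proof in
Section~\ref{sec:forest} needs none of these. It counts the colourings that
are constant on the components of $G(t)$, reads off a coefficient and
integrates.

The ingredients are old. Sorting colourings by their colour classes is a
classical device (see Rota \cite{R}). The averaged form of our identity
(\ref{eq:colour}) is equivalent to a known partition expansion of the
multivariate Tutte polynomial, which Scott and Sokal \cite{SS} obtain from the
exponential formula. Spanning tree lengths were computed by integrating
component counts in \cite{AB,J}, and Steele \cite{S} and Li and Zhang
\cite{LZ} expressed the integrand through Tutte polynomials. Our observation
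is that the bare colouring count, applied to $G(t)$ itself, already gives all
of Theorem~\ref{th:forest}. No result of these papers is used.

For spanning trees with unit rates, only the block sizes matter.

\begin{coro}[\cite{EES}]\label{co:tree}
If all rates are $1$, then
\begin{align*}
\rE(T_n(1))&=\sum\frac{n!}{\prod_i (i!)^{e_i}e_i!}\cdot
   \frac{2(-1)^j(j-1)!}{n^2-\sum_i i^2e_i},\\
\rE(L_n(1))&=\sum\frac{n!}{\prod_i (i!)^{e_i}e_i!}\cdot
   \frac{2(-1)^j(j-2)!}{n^2-\sum_i i^2e_i},
\end{align*}
summed over all nonnegative integers $e_1,e_2,\dots$ with $\sum_i ie_i=n$ and
$j=\sum_i e_i\ge2$.
\end{coro}

\noindent
For $n=4$, the block sizes $31$, $22$, $211$ and $1111$ give
$\rE(L_4(1))=\frac43+\frac34-\frac65+\frac26=\frac{73}{60}$.

\subsection{Random assignment}
A second theorem of \cite{EES} concerns the same process on the edge set
$\cE_{m,n}$ of $K_{m,n}$, which we picture as the cells of an $m\times n$
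matrix. Fix $1\le k\le\min(m,n)$. A {\em $k$-assignment} consists of $k$ cells
in distinct rows and distinct columns, and $T_{mn}(k)$ is the first time at
which $G(t)$ contains one. To make this time finite, we assume that the cells
of positive rate contain a $k$-assignment.

A proper subset $B$ of $\cE_{m,n}$ is {\em tabloidal} if its rows, regarded as
sets of columns, are nested. Thus $B$ is a Young diagram up to the order of
rows and columns. Equivalently, for some $I\ge1$,
\begin{equation}\label{eq:stair}
\cE_{m,n}-B=\bigcup_{i=1}^I P_i\times Q_i,\qquad
\begin{array}{l}
\emptyset=P_0\subsetneq P_1\subsetneq\dots\subsetneq P_I,\\[2pt]
Q_1\supsetneq\dots\supsetneq Q_I\supsetneq Q_{I+1}=\emptyset,
\end{array}
\end{equation}
where the $P_i$ are sets of rows and the $Q_i$ are sets of columns. This
representation is unique: the $Q_i$ are the distinct nonempty rows of
$\cE_{m,n}-B$, and $P_i-P_{i-1}$ lists the rows equal to $Q_i$. Put
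$$m_i=|P_i-P_{i-1}|,\qquad n_i=|Q_i-Q_{i+1}|,\qquad
k_i=|P_i|+|Q_i|-(m+n-k).$$
In the terminology of \cite{EES}, the $i$th mid rectangle has size
$m_i\times n_i$ and local diagonal $k_i$. Their corner conditions defining
the family $\Tab_k$ say that $1\le k_i\le\min(m_i,n_i)$ for every $i$.

\begin{theo}[\cite{EES}]\label{th:assignment}
$$\rE(T_{mn}(k))=\sum_{B\in\Tab_k}\frac{S_{m,n,k}(B)}{[\cE_{m,n}-B]},$$
where
$$S_{m,n,k}(B)=(-1)^{I+1}\prod_{i=1}^I\binom{m_i-1}{k_i-1}\binom{n_i-1}{k_i-1}.$$
\end{theo}

\noindent
For $m=n=k=2$ and unit rates, the four lines, the four single cells and the
empty set give $\frac42-\frac43+\frac14=\frac{11}{12}$.

In \cite{EES} the numerators are found by a vanishing lemma, a reduction to
$B=\emptyset$ and an induction on $m,n,k$. They have also arisen elsewhere.
Linusson, Shareshian and Welker \cite{LSW} obtained $S_{m,n,k}(\emptyset)$ by
discrete Morse theory. For $k=m=n$, the restriction to tabloidal sets appears
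in work of Beniamini and Nisan \cite{BN}, and Beniamini \cite{B} derived a
product formula from the theory of elementary graphs. In
Section~\ref{sec:assignment} we sum over chains of empty rectangles instead.
Only tabloidal sets can then occur, and the numerators factor directly. The
one result we quote is K\"onig's theorem.

\section{Spanning $k$-forests by colouring}\label{sec:forest}\noindent
Here is the proof of Theorem~\ref{th:forest}. We write $\ind{\cdot}$ for the
indicator of an event. Since $G(t)\subseteq B$ means that no edge outside $B$
has arrived,
\begin{equation}\label{eq:wait}
\int_0^\infty\Prob(G(t)\subseteq B)\,dt
=\int_0^\infty \exp(-t[\cE_n-B])\,dt=\frac1{[\cE_n-B]}.
\end{equation}

Colour the vertices from a palette of $x$ colours so that the two ends of
every edge of $G(t)$ have the same colour. There are $x^{\ka(t)}$ ways to do
so. Alternatively, choose the colour classes first. They may be the blocks of
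any $B\in\Cl_j$ that contains $G(t)$, and these $j$ blocks can be given
distinct colours in $x(x-1)\cdots(x-j+1)$ ways. Therefore
\begin{equation}\label{eq:colour}
x^{\ka(t)}=\sum_{j=1}^n\sum_{B\in\Cl_j}x(x-1)\cdots(x-j+1)\,
\ind{G(t)\subseteq B}.
\end{equation}
This holds for all positive integers $x$, so the coefficients of $x^i$ agree:
$$\ind{\ka(t)=i}=\sum_{j=i}^n\sum_{B\in\Cl_j}s(j,i)\,\ind{G(t)\subseteq B}.$$

Let $W_i$ be the length of time during which $G(t)$ has exactly $i$
components. For $i>k$, taking expectations and integrating by (\ref{eq:wait})
gives
\begin{equation}\label{eq:W}
\rE(W_i)=\sum_{j=i}^n\sum_{B\in\Cl_j}\frac{s(j,i)}{[\cE_n-B]}.
\end{equation}
As $T_n(k)=\sum_{i>k}W_i$, the first formula of the theorem follows.

\subsection{The length of the minimal forest}
A graph containing $p$ edges of a forest has at most $n-p$ components, so the
$p$th earliest edge of any forest arrives no sooner than $T_n(n-p)$. Kruskal's
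rule, which keeps each arriving edge that joins two components, attains this
bound for all $p=1,\dots,n-k$ simultaneously. Hence
$$L_n(k)=\sum_{r=k}^{n-1}T_n(r)=\sum_{i>k}(i-k)W_i,$$
the first equality being the one used in \cite{EES}. Inserting (\ref{eq:W})
gives the second formula, and Theorem~\ref{th:forest} is proved. \qed

\subsection{Spanning trees with unit rates}
For $j\ge2$ let $f(x)=x(x-1)\cdots(x-j+1)$. Then
$$\tau(j,1)=f(1)-f'(0)=(-1)^j(j-1)!,\qquad
\lambda(j,1)=f'(1)-f(1)=(-1)^j(j-2)!.$$
There are $n!/\prod_i (i!)^{e_i}e_i!$ partitions with $e_i$ blocks of size $i$
for each $i$, and each has $(n^2-\sum_i i^2e_i)/2$ edges between different
blocks. This gives Corollary~\ref{co:tree}.

\section{The time to a $k$-assignment by chains of rectangles}
\label{sec:assignment}\noindent
Again we express the event that we are still waiting as a linear combination
of events $G(t)\subseteq B$, and then integrate.

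A {\em rectangle} is a pair $u=(P,Q)$ of a set of rows and a set of columns,
possibly empty. Its cells are $P\times Q$ and its {\em size} is
$\|u\|=|P|+|Q|$. Call it {\em large} if $\|u\|>m+n-k$; both sides of a large
rectangle are nonempty. K\"onig's theorem \cite{K} states that a set $A$ of
cells contains no $k$-assignment if and only if it can be covered by fewer
than $k$ lines (rows or columns). Passing to the unused lines, this happens if
and only if some large rectangle is disjoint from $A$.

Write $(P,Q)\preceq(P',Q')$ if $P\subseteq P'$ and $Q\supseteq Q'$. In this
order, $u=(P,Q)$ and $z=(P',Q')$ have join and meet
$$u\vee z=(P\cup P',\,Q\cap Q'),\qquad u\wedge z=(P\cap P',\,Q\cup Q').$$
Every cell of the join or the meet is a cell of $u$ or of $z$, and
$\|u\vee z\|+\|u\wedge z\|=\|u\|+\|z\|$. By a {\em chain} we mean a set
$\sigma$ of large rectangles that is totally ordered by $\preceq$. Let
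$U(\sigma)$ be the union of their cells.

The next lemma is a sieve over chains in the spirit of Narushima \cite{N}.
Its proof combines the uncrossing of covers, as in Dulmage and Mendelsohn
\cite{DM}, with a counting version of Quillen's conical contraction \cite{Q}.
To {\em toggle} an element is to remove it if present and insert it if absent.

\begin{lemma}\label{lm:sieve}
For every $A\subseteq\cE_{m,n}$,
$$\ind{A\text{ contains no $k$-assignment}}
=\sum_{\sigma\ne\emptyset,\ U(\sigma)\cap A=\emptyset}(-1)^{|\sigma|+1}.$$
\end{lemma}
\begin{proof}
Let $\cH$ be the set of large rectangles disjoint from $A$. If $A$ contains a
$k$-assignment, then $\cH$ is empty and both sides vanish. Otherwise choose
$z$ of maximum size among all rectangles disjoint from $A$, so that
$z\in\cH$. For $u\in\cH$, both $u\vee z$ and $u\wedge z$ are disjoint from
$A$. Thus $\|u\wedge z\|\le\|z\|$, whence $\|u\vee z\|\ge\|u\|$ and
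$u\vee z\in\cH$.

Given a chain $\sigma\subseteq\cH$, let $u$ be its greatest member with
$u\not\succeq z$ and toggle $u\vee z$. If there is no such member, toggle $z$.
The result is a chain, since the members above $u$ are $\succeq z$ and hence
$\succeq u\vee z$. The toggled element is $\succeq z$, so a second application
toggles the same element. This pairs the even chains in $\cH$ with the odd
ones, and leaving out the empty chain makes the sum equal to $1$.
\end{proof}

It remains to collect the chains with a given union. We use the following
standard count. For $a,q\ge1$, give the sign $(-1)^j$ to each family
$\emptyset\ne D_1\subsetneq\dots\subsetneq D_j$ ($j\ge0$) of subsets of an
$a$-set, all with fewer than $q$ elements. Then the sum of the signs is
\begin{equation}\label{eq:flags}
\sum_{d=0}^{q-1}(-1)^d\binom ad=(-1)^{q-1}\binom{a-1}{q-1}.
\end{equation}
Indeed, the families with union $D$ correspond, by taking successive
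differences, to the ordered partitions of $D$. Counting colourings of $D$
gives $x^{|D|}=\sum\binom xj$, summed over these ordered partitions, where $j$
is the number of blocks. At $x=-1$ this says that their signs add up to
$(-1)^{|D|}$. That accounts for the left side of (\ref{eq:flags}), which
telescopes by Pascal's rule.

\begin{lemma}\label{lm:collect}
The sum of $(-1)^{|\sigma|+1}$ over the nonempty chains with
$U(\sigma)=\cE_{m,n}-B$ is $S_{m,n,k}(B)$ if $B\in\Tab_k$, and zero otherwise.
\end{lemma}
\begin{proof}
In a nonempty chain, consider the members whose cell sets are maximal under
inclusion. They have union $U(\sigma)$, and no two of them have the same row
set or the same column set. In increasing order they therefore form the unique
representation (\ref{eq:stair}) of $U(\sigma)$. So the sum is empty unless $B$
is tabloidal and all its rectangles $c_i=(P_i,Q_i)$ are large, that is, all
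$k_i\ge1$. Assume this from now on.

A chain in the sum contains every $c_i$, and each further member $u=(P,Q)$ has
$P\subseteq P_i$ and $Q\subseteq Q_i$ for some $i$. If $u\prec c_i$, then
$Q=Q_i$. Also $P\supseteq P_{i-1}$: this is trivial for $i=1$, and for $i>1$
the strict inclusion $Q\subsetneq Q_{i-1}$ forces $u\succ c_{i-1}$. The case
$u\succ c_i$ is symmetric. Being large, $u$ thus belongs to one of
\begin{align*}
\cR_i&=\{(P_i-D,\,Q_i):\ D\subseteq P_i-P_{i-1},\ 0<|D|<k_i\},\\
\cC_i&=\{(P_i,\,Q_i-D):\ D\subseteq Q_i-Q_{i+1},\ 0<|D|<k_i\}.
\end{align*}
With $o_i=(P_i,Q_{i+1})$ we have, element by element,
\begin{equation}\label{eq:order}
o_0\preceq\cR_1\prec c_1\prec\cC_1\preceq o_1\preceq\cR_2\prec c_2\prec
\dots\prec c_I\prec\cC_I\preceq o_I .
\end{equation}
Hence the chains in the sum are exactly the unions of $\{c_1,\dots,c_I\}$ with
one chain, possibly empty, from each of the $2I$ families $\cR_i,\cC_i$.

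If $B\notin\Tab_k$, then for some $i$ either $k_i>m_i$ and $o_{i-1}\in\cR_i$,
or $k_i>n_i$ and $o_i\in\cC_i$. By (\ref{eq:order}) that rectangle can be
toggled in every chain, so the sum is zero.

If $B\in\Tab_k$, then none of $o_0,\dots,o_I$ belongs to any of the families,
which are therefore disjoint by (\ref{eq:order}). The sum factors, and by
(\ref{eq:flags}) it equals
\[
(-1)^{I+1}\prod_{i=1}^I(-1)^{k_i-1}\binom{m_i-1}{k_i-1}\,
(-1)^{k_i-1}\binom{n_i-1}{k_i-1}=S_{m,n,k}(B).\qedhere
\]
\end{proof}

\noindent
Taking $A=G(t)$, the two lemmas give
\begin{equation}\label{eq:tail}
\ind{T_{mn}(k)>t}=\sum_{B\in\Tab_k}S_{m,n,k}(B)\,\ind{G(t)\subseteq B}.
\end{equation}
Each $B\in\Tab_k$ is disjoint from a large rectangle and so contains no
$k$-assignment. Our assumption on the rates then ensures $[\cE_{m,n}-B]>0$.
Taking expectations and integrating as in (\ref{eq:wait}) proves
Theorem~\ref{th:assignment}. \qed

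\section{Conclusion}\noindent
Both proofs count certificates that the graph is not yet ready: a colouring
that is constant on components, or a chain of large empty rectangles. A
certificate stays valid exactly as long as $G(t)$ remains inside a fixed set
$B$, which is a union of cliques in the first case and tabloidal in the
second. This explains why no other edge sets occur in the formulas.

Independence and the exponential law were used only to evaluate
$\Prob(G(t)\subseteq B)$ in (\ref{eq:wait}). Like the derandomized formulas of
\cite{EES}, the identities (\ref{eq:colour}) and (\ref{eq:tail}) hold for all
arrival times. They therefore give the distributions of $T_n(k)$ and
$T_{mn}(k)$ under any joint law, for instance
$$\Prob(T_n(k)>t)=\sum_{j=k+1}^n\sum_{B\in\Cl_j}\tau(j,k)\,
\Prob(G(t)\subseteq B).$$

\end{document}
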